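\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{A Congruence for Perfect Permutation Codes\\ with the Kendall $\tau$-Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Permutation codes with the Kendall $\tau$-metric correct small errors in the rank modulation scheme. We give a simpler proof that $S_n$ contains no perfect single-error-correcting code if $n>4$ is a prime or $n=4$. The known proofs show that a certain $n\times n$ matrix is nonsingular. The new proof is a single count modulo $n$: if a permutation with the element $1$ in position $i$ is given the weight $\binom{i}{2}$, then every ball of radius one has weight $1$, while $S_n$ has weight $0$. A count of the same kind excludes $n=6$ without a computer. The cases $n=8,9,10$, which were excluded by computer, are not reproved.
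\end{abstract}

\section{Introduction}

In the rank modulation scheme for flash memories~\cite{JMSB09}, a group of $n$ cells stores the permutation obtained by sorting their charge levels. A small drift of charge exchanges two cells of consecutive ranks. Hence, the natural distance between stored permutations is the Kendall $\tau$-distance~\cite{JSB10}. A ball of radius one in this metric has $n$ elements, so a single-error-correcting code has at most $(n-1)!$ codewords. A code of exactly this size is called perfect.

The paper of Buzaglo and Etzion~\cite{BE15} has two main results. The first, \cite[Theorem~3]{BE15}, is that there is no perfect single-error-correcting code if $n>4$ is a prime or $n=4$. The second is an upper bound on the size of codes with even minimum distance. In an appendix, the lengths $n=6,8,9,10$ are excluded by computer. The nonexistence results also appear in earlier work of Edelman and White~\cite{EW90} on the spectrum of the underlying graph, as is pointed out in~\cite{ABJ23}. Abdollahi et al.~\cite{ABJ23} improved the upper bound for prime lengths and excluded $n=14,15$ by computer. Larger radii were considered in~\cite{WWYF20}.

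For prime $n$, all these treatments of radius one study the number of codewords that have a fixed element in a given position. For a perfect code, these $n$ numbers satisfy $n$ linear equations. One shows that the solution is unique and then observes that it is not integral. In~\cite{BE15} uniqueness follows from the Levy--Desplanques theorem, with a separate verification for $n=4$. In~\cite{ABJ23} the equations are replaced by inequalities.

Our goal is to prove \cite[Theorem~3]{BE15} in full without this system. The proof has no unknowns and no uniqueness step, it uses no outside theorem, and it treats $n=4$ together with the primes. The idea of following the position of one element is taken from~\cite{BE15,EW90}. Excluding a tiling by adding up weights over its tiles is a classical device, see e.g.~\cite{Gol54}. Our contribution is the choice of the weight, which we have not found in the literature. We also replace the computer calculation for $n=6$ by a table that can be checked by hand. We have no such proof for $n=8,9,10$, and these three cases still rest on the earlier computations.

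The paper is organized as follows. Section~\ref{sec:basic} contains the definitions. The main theorem is proved in Section~\ref{sec:nonexist}. Section~\ref{sec:anti} gives a direct derivation of the second main result of~\cite{BE15}. Section~\ref{sec:conclusion} lists open problems, and the case $n=6$ is settled in Appendix~A.

\section{Basic Concepts}
\label{sec:basic}

We write a permutation $\sigma\in S_n$ of $[n]=\{1,\ldots,n\}$ as $[\sigma(1),\ldots,\sigma(n)]$, and we denote the identity by $\varepsilon$. As in~\cite{BE15}, products are defined by $(\pi\circ\sigma)(i)=\sigma(\pi(i))$. For $1\le k\le n-1$, let $s_k$ be the \emph{adjacent transposition} $(k,k+1)$. Thus, $s_k\circ\sigma$ is obtained from $\sigma$ by exchanging the entries in positions $k$ and $k+1$.

The \emph{Kendall $\tau$-distance} $d_K(\sigma,\pi)$ is the least number of such exchanges that lead from $\sigma$ to $\pi$. The largest size of a code in $S_n$ with minimum distance at least $d$ is denoted by $P(n,d)$. The \emph{ball} $B(\sigma,R)$ consists of the permutations at distance at most $R$ from $\sigma$. In particular,
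\[
B(\sigma,1)=\{\sigma,\ s_1\circ\sigma,\ \ldots,\ s_{n-1}\circ\sigma\}
\]
has $n$ elements. A set $\cC\subseteq S_n$ is a \emph{perfect single-error-correcting code} if the balls $B(\sigma,1)$, $\sigma\in\cC$, partition $S_n$. In this case $|\cC|=(n-1)!$.

For a function $w:S_n\to\mathbb{Z}$ and a set $X\subseteq S_n$, we call $w(X)=\sum_{\sigma\in X}w(\sigma)$ the \emph{weight} of $X$.

\section{The Nonexistence of Some Perfect Codes}
\label{sec:nonexist}

In this section the weight of a permutation $\sigma$ is
\[
w(\sigma)=\binom{i}{2}=1+2+\cdots+(i-1),\qquad\text{where } \sigma(i)=1 .
\]

\begin{lemma}
\label{lem:ball}
Every ball of radius one has weight $1$ modulo $n$.
\end{lemma}

\begin{proof}
Let $\sigma(i)=1$. Moving the element $1$ one place to the right adds $i$ to the weight, and moving it one place to the left subtracts $i-1$. No other exchange alters the weight. Hence,
\[
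w(B(\sigma,1))\equiv n\,w(\sigma)+i-(i-1)\equiv 1 \pmod n .
\]
This holds at the two ends as well, since the term of the missing move is $i-1=0$ if $i=1$, and $i\equiv 0 \pmod n$ if $i=n$.
\end{proof}

\begin{theorem}
\label{thm:main}
If $n=4$, or $n$ is a prime greater than $4$, then $S_n$ contains no perfect single-error-correcting code.
\end{theorem}

\begin{proof}
The element $1$ occupies each position in $(n-1)!$ permutations, so
\[
w(S_n)=(n-1)!\sum_{i=1}^{n}\binom{i}{2}=(n-1)!\binom{n+1}{3}=n\,(n^2-1)\,\frac{(n-1)!}{6}.
\]
Since $n\ge4$, this is a multiple of $n$. A perfect code partitions $S_n$ into $(n-1)!$ balls, and then Lemma~\ref{lem:ball} gives $w(S_n)\equiv(n-1)!\pmod n$. Thus, $n$ divides $(n-1)!$, which is false for $n=4$ and for every prime.
\end{proof}

\begin{remark}
The same count applies when the permitted exchanges are the edges of any tree on the $n$ positions. Choose a root, and give each edge a length equal to the number of vertices on its root side. Let $w(\sigma)$ be the length of the path from the root to the position of the element $1$. Suppose that the subtree at this position has $t$ vertices. Modulo $n$, the move towards the root adds $t$ (at the root, $t\equiv0$), and the other moves together subtract $t-1$. So every ball again has weight $1$ modulo $n$.

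Now $w(S_n)=(n-1)!\,\Omega$, where $\Omega$ is the sum over all edges of the product of the sizes of the two sides, known as the Wiener index of the tree. For prime $n$, a perfect code therefore requires $\Omega\equiv1\pmod n$. A star has $\Omega=(n-1)^2$, and it does admit perfect codes (see~\cite{DS03}). This accounts for the perfect codes in $S_2$ and $S_3$, where the path is a star.
\end{remark}

With a different weight, we prove the following theorem in Appendix~A.

\begin{theorem}
\label{thm:six}
$S_6$ contains no perfect single-error-correcting code.
\end{theorem}

\begin{cor}
If $n\in\{4,6\}$, or $n$ is a prime greater than $4$, then $P(n,3)<(n-1)!$.
\end{cor}

\begin{proof}
In a code with minimum distance at least $3$, the balls of radius one around the codewords are disjoint. There is room for at most $(n-1)!$ of them, and a code that attains this number is perfect.
\end{proof}

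\section{Anticodes and Even Minimum Distance}
\label{sec:anti}

For completeness, we derive the second main result of~\cite{BE15}. An \emph{anticode} of diameter $D$ is a set in which all distances are at most $D$. The next lemma is the code--anticode bound (cf.~\cite{AAK01}). It is obtained in~\cite{BE15} from a more general averaging theorem. We use instead the standard clique--coclique argument for Cayley graphs, and we claim no novelty for it.

\begin{lemma}
\label{lem:anti}
If $\cA\subseteq S_n$ is an anticode of diameter $D$ and $\cC\subseteq S_n$ has minimum distance greater than $D$, then $|\cA|\cdot|\cC|\le n!$.
\end{lemma}

\begin{proof}
We show that the map $(\alpha,\sigma)\mapsto\alpha^{-1}\circ\sigma$ is injective on $\cA\times\cC$. Suppose that $(\alpha,\sigma)$ and $(\beta,\pi)$ have the same image $\rho$. Then $\sigma=\alpha\circ\rho$ and $\pi=\beta\circ\rho$. Right multiplication by $\rho$ only renames the elements, so $d_K(\sigma,\pi)=d_K(\alpha,\beta)\le D$. Hence, $\sigma=\pi$, and therefore $\alpha=\beta$.
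\end{proof}

\begin{cor}
For every $R\ge0$,
\[
P(n,2R+2)\le\frac{n!}{|B(\varepsilon,R)\cup B(s_1,R)|}.
\]
In particular, $P(n,4)\le \frac{n!}{2(n-1)}$.
\end{cor}

\begin{proof}
By the triangle inequality, the union of the two balls is an anticode of diameter $2R+1$, so Lemma~\ref{lem:anti} applies. The permutations $\varepsilon$ and $s_1$ have opposite signs and hence no common neighbor. Thus, for $R=1$ the two balls share only their centers, and the union has $2n-2$ elements.
\end{proof}

\section{Conclusions and Open Problems}
\label{sec:conclusion}

One congruence, satisfied by every ball of radius one, excludes perfect single-error-correcting codes for $n=4$ and for all primes $n>4$. A second congruence excludes $n=6$. The following questions remain.

\begin{enumerate}
\item Are there weights with a short description that exclude $n=8,9,10$?
\item Can the weight of Appendix~A be generalized to $n=2p$ for every odd prime $p$? Nonexistence for these lengths is conjectured in~\cite{ABJ23}.
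\item Is there a similar congruence for balls of larger radius?
\end{enumerate}

\section*{Appendix A}

In this appendix we prove Theorem~\ref{thm:six}. We use the Coxeter presentation of the symmetric group~\cite[Section~1.5]{BB05}: $S_n$ is generated by $s_1,\ldots,s_{n-1}$, with defining relations stating that each $s_k$ is an involution, that $(s_ks_{k+1})^3=1$, and that $s_k$ and $s_\ell$ commute if $|k-\ell|\ge2$.

The following permutations describe the classical outer automorphism of $S_6$:
\begin{gather*}
q_1=(12)(34)(56),\qquad q_2=(13)(25)(46),\qquad q_3=(15)(26)(34),\\
q_4=(13)(24)(56),\qquad q_5=(16)(25)(34).
\end{gather*}
Two consecutive ones have no transposition in common. Their six transpositions therefore form a hexagon, and their product has order $3$. Any other two have one transposition in common, and they commute because both act on the remaining four points as elements of the Klein four-group. Hence, there is an action of $S_6$ on $[6]\times[6]$ with
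\[
s_k\cdot(i,j)=(s_k(i),q_k(j)).
\]
This action is transitive. Indeed, it is transitive on the first coordinate, $s_2,\ldots,s_5$ fix the point $1$, and $q_2,\ldots,q_5$ generate a transitive group.

Call $\sigma\cdot(1,1)$ the \emph{cell} of $\sigma$. By transitivity, each of the $36$ pairs is the cell of exactly $20$ permutations. Give a permutation with cell $(i,j)$ the weight $W_{i,j}$, where $W$ is the first matrix below. The ball of radius one around this permutation has weight
\[
V_{i,j}=W_{i,j}+\sum_{k=1}^{5}W_{s_k(i),\,q_k(j)} ,
\]
and these sums are listed in the second matrix:
\[
W=\left(\begin{array}{rrrrrr}
-2&0&3&-7&13&0\\
9&11&2&-11&-3&-10\\
-8&-6&3&8&-11&-6\\
-8&-6&3&8&-11&-6\\
9&-10&2&-11&-3&11\\
-2&0&3&-7&13&0
\end{array}\right),\qquad
V=\left(\begin{array}{rrrrrr}
28&28&-26&1&1&1\\
1&-26&-26&1&1&28\\
-26&-26&28&1&-26&-53\\
-26&-53&28&1&-26&-26\\
1&28&-26&1&1&-26\\
28&1&-26&1&1&28
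\end{array}\right).
\]
For example,
\[
V_{1,1}=W_{1,1}+W_{2,2}+W_{1,3}+W_{1,5}+W_{1,3}+W_{1,6}=-2+11+3+13+3+0=28 .
\]

\noindent\emph{Proof of Theorem~\ref{thm:six}:}
Every entry of $V$ is $1$ modulo $27$. A perfect code partitions $S_6$ into $120$ balls, so it would give $w(S_6)\equiv120\equiv12\pmod{27}$. But the entries of $W$ add up to $-30$, and hence $w(S_6)=-600\equiv21\pmod{27}$, a contradiction. \hfill$\Box$

\end{document}
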